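\documentclass[a4paper,10pt,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\homeo}{\mathrm{Homeo}_0(\mathbb{T}^2)}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{A short proof that Lyapunov stability forces bounded mean
    motion on the two-torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  By a theorem of J\"ager, a non-wandering homeomorphism of the two-torus,
  homotopic to the identity, is a pseudo-rotation with bounded mean motion as
  soon as it has one Lyapunov stable point with totally irrational rotation
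  vector. This note gives a short proof, in which the only topological tool is
  the winding number of a closed curve. Two returns of a small disc define
  commuting maps of the plane, and the images of the disc under these maps
  close up to a loop around a fundamental domain. The argument needs just one
  non-wandering point, and it bounds the deviations of all orbits at time $n$
  in terms of the diameter of the $n$-th image of the disc.
\end{abstract}

\section{Introduction}
\label{Intro}

Let $\homeo$ be the group of those homeomorphisms of $\T^2=\R^2/\Z^2$ that are
homotopic to the identity, and let $F:\R^2\to\R^2$ be a lift of $f\in\homeo$.
The rotation set $\rho(F)$ of Misiurewicz and Ziemian \cite{MZ} consists of all
limits of sequences $(F^{n_i}(z_i)-z_i)/n_i$ with $z_i\in\R^2$ and
$n_i\to\infty$. One calls $f$ an \emph{irrational pseudo-rotation} if
$\rho(F)=\{\rho\}$ and $\rho$ is \emph{totally irrational}, that is,
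$1,\rho_1,\rho_2$ are linearly independent over $\Q$. Such a map has
\emph{bounded mean motion} if the deviations
\begin{equation}\label{e.dev}
  D(n,z) \ := \ F^n(z)-z-n\rho
\end{equation}
admit a bound independent of $n\in\Z$ and $z\in\R^2$. In the conservative case,
this property decides whether $f$ is semi-conjugate to the rotation by $\rho$
\cite{J-lin}.

J\"ager also found that the stability of a single orbit can force bounded mean
motion. A point $x\in\T^2$ is \emph{$\eps$-Lyapunov stable} if, for some
$\delta>0$, one has $f^n(B_\delta(x))\subseteq B_\eps(f^n(x))$ for all $n\geq0$.
The relevant scale is
\[
  \eps_f \ := \ \sup\{\eps>0 \mid d(x,y)<\eps \ \Rightarrow\ d(f(x),f(y))<1/2
  \ \textrm{ for all } x,y\in\T^2\} \ .
\]

\begin{thm}[{\cite[Theorem 4.1]{J-bmm}}]\label{t.main}
  Let $f\in\homeo$ be non-wandering. If some $\eps_f$-Lyapunov stable point has
  a totally irrational rotation vector, then $f$ is an irrational
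  pseudo-rotation and has bounded mean motion.
\end{thm}

In particular, a non-wandering irrational pseudo-rotation whose mean motion is
unbounded depends sensitively on initial conditions. Our purpose is to give a
short and self-contained proof of these statements.

The proof in \cite{J-bmm} starts from a lift $G$ of an iterate of $f$ such that
$G(U)$ meets $U$, where $U$ is a small disc around a lift of the stable point.
The sets $G^i(U)$ form a chain running off to infinity. Separation arguments
show that the region between this chain and one of its translates is almost
invariant. Together with the realisation of extremal rotation vectors
\cite{MZ}, this confines $\rho(F)$ to a line. A further argument, based on
orbits with one-sided bounds on their deviations, controls the deviations
transverse to that line. Both steps are then applied to a second chain with a
different direction.

Later work offers another route to the statement on sensitive dependence.
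Building on Kwakkel \cite{Kw}, Potrie \cite[Proposition 2.1]{P} showed that for
an irrational pseudo-rotation, every forward invariant open set which contains a
non-wandering point has a doubly essential component. In the language of
Koropecki and Tal \cite{KT}, non-wandering points are fully essential.
Unbounded deviations stretch the neighbourhoods of such points; see Kocsard
\cite[Lemma 2.13]{Ko}. Potrie's proof excludes the inessential and the simply
essential case in turn, using the Jordan and Schoenflies theorems, and his
statement assumes that $f$ is a pseudo-rotation, which in Theorem~\ref{t.main}
is part of the conclusion. For related results on the rotation sets of recurrent
open sets, see \cite{J-ell}.

We take from \cite{J-bmm} the chains and the use of two returns with independent
directions. The principle that a curve controls the region it encloses is
familiar from \cite{KT,Ko}, and the averaging at the end of Lemma~\ref{l.enclose}
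is standard. What we add is to use the two returns simultaneously. The
corresponding maps $G$ and $H$ commute, so that the sets $G^iH^j(U)$ form a
grid, and the rim of a large piece of this grid is automatically a closed chain.
It is close to a parallelogram and therefore surrounds a fundamental domain.
Both conclusions of Theorem~\ref{t.main} follow from this at once. We need no
invariant or almost invariant region, no distinction of cases, and no result on
rotation sets.

Section~\ref{Estimate} carries out this argument, which yields a somewhat
stronger statement. Theorem~\ref{t.main} and the sensitive dependence are read
off in Section~\ref{Stability}.
\medskip

\noindent{\bf Notation and terminology.} Distances in $\R^2$ and $\T^2$ are
Euclidean, $B_r(z)$ is the open ball, $\pi:\R^2\to\T^2$ is the projection, and
$\N=\{1,2,\ldots\}$. A point of $\T^2$ is \emph{non-wandering} if each of its
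neighbourhoods meets one of its own images under $f^n$, $n\in\N$. The map $f$ is
non-wandering if all points are. The \emph{rotation vector} of $z\in\R^2$, or of
$\pi(z)$, is $\lim_{n\to\infty}(F^n(z)-z)/n$, provided the limit exists.

For $l\geq0$ and $p\in\Z^2$, we write $F^l-p$ for the map $z\mapsto F^l(z)-p$.
Since $F$ commutes with integer translations, all these maps commute with each
other, and each of them differs from the identity by a $\Z^2$-periodic, hence
bounded, function.

A compact set $\Gamma\subseteq\R^2$ \emph{surrounds} a set $B$ if $B$ lies in a
bounded component of $\R^2\setminus\Gamma$. We use two properties of the winding
number of a closed curve about a point: it is unchanged by homotopies that avoid
the point, and it vanishes on the unbounded complementary component of the
curve.

\section{An estimate on the deviations}
\label{Estimate}

In this section, $f\in\homeo$ has lift $F$, the point $z_0\in\R^2$ has rotation
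vector $\rho$, and $D(n,z)$ is defined by (\ref{e.dev}) with this vector $\rho$.
We do not assume that $f$ is a pseudo-rotation.

\begin{thm}\label{t.estimate}
  Suppose that $\rho$ is totally irrational, $\pi(z_0)$ is non-wandering, and
  $U=B_\delta(z_0)$ is a disc with $\diam F^n(U)=o(n)$ as $n\to\infty$. Then
  there is a constant $C$ such that
  \[
    \|D(n,z)\| \ \leq \ \diam F^n(U)+C \qquad \forall n\in\N,\ z\in\R^2 \ .
  \]
\end{thm}

The first of the following two lemmas builds a loop out of images of $U$. The
second shows that such a loop controls all orbits.

\begin{lem}\label{l.loop}
  Under the hypotheses of Theorem~\ref{t.estimate}, there is a closed curve
  which surrounds a disc of radius one and is covered by finitely many sets
  $F^l(U)-p$ with $l\geq0$, $p\in\Z^2$.
\end{lem}

\begin{proof}
  The hypotheses give
  \begin{equation}\label{e.sublinear}
    s(n) \ := \ \sup_{z\in U}\|F^n(z)-n\rho\| \ = \ o(n) \ .
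  \end{equation}
  Call $(m,v)\in\N\times\Z^2$ a \emph{return} if $F^m(U)-v$ meets $U$. As
  $\rho\notin\Q^2$, the point $\pi(z_0)$ is not periodic, so for any $M$ its
  sufficiently small neighbourhoods are disjoint from their first $M$ images.
  Since it is non-wandering, there are returns with arbitrarily large $m$. Along
  these, $v/m\to\rho\notin\Q^2$ by (\ref{e.sublinear}). We can therefore fix two
  returns $(m,v)$ and $(m',v')$ with $v/m\neq v'/m'$. The line through these two
  rational points does not contain the totally irrational vector $\rho$. Hence
  \[
    w \ := \ m\rho-v \qquad\textrm{and}\qquad w' \ := \ m'\rho-v'
  \]
  are linearly independent.

  Let $G=F^m-v$ and $H=F^{m'}-v'$, and for integers $i,j\geq0$ put
  \[
    U_{ij} \ := \ G^iH^j(U) \ = \ F^{im+jm'}(U)-iv-jv' \ .
  \]
  These sets are path-connected. Since $G$ and $H$ commute and $U$ meets both
  $G(U)$ and $H(U)$, the set $U_{ij}$ meets both $U_{i+1,j}$ and $U_{i,j+1}$.
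  Moreover, if $i,j\leq k$, then every point of $U_{ij}$ lies within distance
  \[
    r_k \ := \ \max\{s(n)\mid 0\leq n\leq k(m+m')\} \ = \ o(k)
  \]
  of the point $iw+jw'=(im+jm')\rho-iv-jv'$.

  Let $P_k$ be the parallelogram with vertices $0,\ kw,\ kw+kw',\ kw'$. The
  points $iw+jw'$ on its boundary cut $\partial P_k$ into $4k$ segments. Send
  each of these points to $G^iH^j(z_0)\in U_{ij}$, and extend over each segment
  by a path in the union of the two sets $U_{ij}$ that belong to its endpoints.
  This defines a closed curve $\gamma:\partial P_k\to\bigcup_{i,j\leq k}U_{ij}$
  with
  \begin{equation}\label{e.close}
    \|\gamma(x)-x\| \ \leq \ r_k+\|w\|+\|w'\| \qquad \forall x\in\partial P_k \ .
  \end{equation}
  The centre of $P_k$ has distance $ck$ from $\partial P_k$, where $c>0$ does
  not depend on $k$. Fix $k$ so large that $ck>r_k+\|w\|+\|w'\|+1$, and let $B$
  be the disc of radius one about the centre. By (\ref{e.close}), the
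  straight-line homotopy from $\partial P_k$ to $\gamma$ avoids $B$. Thus
  $\gamma$ winds once about every point of $B$, and so it surrounds $B$.
\end{proof}

\begin{lem}\label{l.enclose}
  If a compact set $\Gamma$ surrounds a disc $B$ of radius one, then
  \[
    \|D(n,z)\| \ \leq \ \diam F^n(\Gamma)+2 \qquad \forall n\in\N,\ z\in\R^2 \ .
  \]
\end{lem}

\begin{proof}
  As $F^n$ is a homeomorphism of the plane, $F^n(\Gamma)$ surrounds $F^n(B)$.
  Any point outside the convex hull of $F^n(\Gamma)$ lies on a ray that misses
  $F^n(\Gamma)$. Hence $F^n(B)$ is contained in this convex hull, and
  $\diam F^n(B)\leq\diam F^n(\Gamma)$. Since $D(n,\cdot)$ is $\Z^2$-periodic and
  $B+\Z^2=\R^2$, it follows that
  \[
    \|D(n,z)-D(n,z')\| \ \leq \ \diam F^n(\Gamma)+2 \qquad \forall z,z'\in\R^2 \ .
  \]
  Now average over $z'=F^{jn}(z_0)$, $0\leq j<N$, and note that
  \[
    \frac1N\sum_{j=0}^{N-1}D(n,F^{jn}(z_0)) \ = \
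    \frac{F^{Nn}(z_0)-z_0}{N}-n\rho \ \longrightarrow \ 0
    \qquad (N\to\infty) \ . \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.estimate}]
  Let $\Gamma\subseteq T_1(U)\cup\ldots\cup T_q(U)$ be the curve from
  Lemma~\ref{l.loop}, where each $T_i$ has the form $F^l-p$. Choose $L$ such that
  no $T_i$ moves any point by more than $L$. The $T_i$ commute with $F^n$, so
  $F^n(\Gamma)\subseteq\bigcup_iT_i(F^n(U))$, and therefore
  $\diam F^n(\Gamma)\leq\diam F^n(U)+2L$. Lemma~\ref{l.enclose} gives the
  assertion with $C=2L+2$.
\end{proof}

\section{Lyapunov stability and sensitive dependence}
\label{Stability}

It remains to lift the stability assumption to the plane.

\begin{proof}[Proof of Theorem~\ref{t.main}]
  Let $x_0=\pi(z_0)$ be the stable point and $\rho$ its rotation vector. Choose
  $\delta>0$ with $f^{n-1}(B_\delta(x_0))\subseteq B_{\eps_f}(f^{n-1}(x_0))$ for
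  all $n\in\N$. Applying $f$ once more, we obtain from the definition of
  $\eps_f$ that
  \begin{equation}\label{e.half}
    f^n(B_\delta(x_0)) \ \subseteq \ B_{1/2}(f^n(x_0)) \qquad \forall n\in\N \ .
  \end{equation}
  Let $U=B_\delta(z_0)$. By (\ref{e.half}), the connected set $F^n(U)$ is covered
  by the pairwise disjoint open discs $B_{1/2}(F^n(z_0)+p)$, $p\in\Z^2$. It thus
  lies in one of them, and $\diam F^n(U)\leq1$. Theorem~\ref{t.estimate} now
  yields $\|D(n,z)\|\leq C+1$ for all $n\in\N$ and $z\in\R^2$. This implies
  $\rho(F)=\{\rho\}$, and the bound extends to negative times because
  $D(-n,z)=-D(n,F^{-n}(z))$.
\end{proof}

A number $\eps>0$ is a \emph{separation constant} for $f$ if no point is
$\eps$-Lyapunov stable. \emph{Sensitive dependence on initial conditions} means
that such a number exists. We recover \cite[Corollary 4.2]{J-bmm}, with a
constant that does not depend on $f$.

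\begin{cor}\label{c.sensitive}
  If a non-wandering irrational pseudo-rotation $f\in\homeo$ has unbounded mean
  motion, then $1/2$ is a separation constant for $f$.
\end{cor}

\begin{proof}
  Every point has rotation vector $\rho$, since the sequence $(F^n(z)-z)/n$ is
  bounded and accumulates only on $\rho(F)=\{\rho\}$. A $1/2$-Lyapunov stable
  point would satisfy (\ref{e.half}), which is all that the preceding proof
  needs from stability. The mean motion would then be bounded.
\end{proof}

\begin{bem}
  (a) In Theorem~\ref{t.main}, it is enough that the stable point itself is
  non-wandering, as the proof uses nothing more.
  \smallskip

  (b) For an irrational pseudo-rotation, $(F^n(z)-z)/n$ converges uniformly, so
  every disc satisfies $\diam F^n(U)=o(n)$. Hence, for any disc $U$ centred at a
  lift of a non-wandering point, there is a constant $C$ with
  \[
    \sup_z\|D(n,z)\|-C \ \leq \ \diam F^n(U) \ \leq \ 2\sup_z\|D(n,z)\|+\diam U
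    \qquad \forall n\in\N \ ,
  \]
  the second inequality being immediate from (\ref{e.dev}). All such discs thus
  grow at the same rate as the largest deviation.
  \smallskip

  (c) The constant $1/2$ in Corollary~\ref{c.sensitive} is optimal. Let $\rho$ be
  totally irrational, and let $\beta:\T^1\to\R$ be a continuous function of mean
  zero whose Birkhoff sums over the rotation by $\rho_1$ are unbounded. (One
  exists by the uniform boundedness principle.) Then
  $f(x,y)=(x+\rho_1,\,y+\rho_2+\beta(x))$ is an area-preserving irrational
  pseudo-rotation with unbounded mean motion. However, two points at distance
  $\delta$ stay within distance $\sqrt{\delta^2+1/4}$ of each other for all time.
\end{bem}

\end{document}
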